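\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Graphs with no hole of length at least five have subexponential chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph with clique number $\omega$ and no induced cycle of length at least five has chromatic number $2^{O(\omega^{3/4})}$. This is the first subexponential bound for these graphs, and it is asymptotically smaller than the bound $2^{\omega-1}$ that the conjecture of Ho\`ang and McDiarmid would give. We also show that in such a graph, every set that meets all maximum cliques may have to contain a clique of size $\omega-O(\omega^{3/4})$.
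\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and logarithms are to the base two. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A {\em hole} is an induced cycle of length at least four, and a graph is {\em short-holed} if all its holes have length four. Short-holed graphs need not be perfect. For instance, the complement of any graph of girth at least six is short-holed, and so the ratio $\chi/\omega$ is unbounded on this class.

A standard way to bound $\chi$ in terms of $\omega$ is to color cliques. Suppose that every graph with an edge in some hereditary class has a $k$-coloring in which no maximum clique is monochromatic. Then induction on $\omega$ gives $\chi\le k^{\omega-1}$ in that class. Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} asked whether, in perfect graphs, a bounded number of colors suffices even for all inclusion-wise maximal cliques of size at least two. Charbit, Penev, Thomass\'e, and Trotignon~\cite{CPTT} showed that it does not, and their examples are short-holed. For maximum cliques, Ho\`ang and McDiarmid~\cite{HM} conjectured that two colors suffice in every graph with no odd hole. This would give $\chi\le 2^{\omega-1}$ for all such graphs.

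The published bounds are much weaker. Scott and Seymour~\cite{SS} proved that $\chi\le 2^{2^{\omega+2}}$ for graphs with no odd hole. Sivaraman~\cite{Siv} posed the problem of finding a good bound for short-holed graphs, and the best bound that we know of in the literature for this class is $2^{O(\omega^2)}$ (see~\cite{Siv,survey}). Quasi-polynomial and polynomial bounds have recently been obtained for graphs that exclude a short induced path~\cite{HZZ,Ng5,SSS}. They do not apply here, since every tree is short-holed. Our main result goes below every exponential function, and hence below what the induction above can give.

\begin{theo}\label{thm-main}
There is a constant $C$ such that every short-holed graph $G$ satisfies $\chi(G)\le 2^{C\omega(G)^{3/4}}$.
\end{theo}

In particular, the bound $2^{\omega-1}$ holds for all short-holed graphs of sufficiently large clique number. We do not prove the conjecture of Ho\`ang and McDiarmid itself, even for short-holed graphs. We also leave open whether the bound can be made polynomial, and whether it extends to all graphs with no odd hole.

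Like the proof in~\cite{SS}, ours cuts the graph into layers. The difference is that consecutive layers share their colors, so that each cut costs a factor close to one. To make this possible, we color a layer so that few colors appear on the common neighborhood of any very large clique of the next layer. We then set aside some vertices of the next layer, and each remaining component of it has only a few colors to avoid. The main difficulty is to keep these requirements satisfied throughout the recursion, and Lemma~\ref{lem-key} deals with it. The use of complete pairs of sets of large chromatic number to lower the clique number comes from~\cite{Ngpairs,SSS}. Proposition~\ref{prop-basic}(c) is in the spirit of the dominating cliques of Bacs\'o and Tuza~\cite{BT}. The theorem of~\cite{SS} quoted above is the only outside result used in the proof.

One might hope for a more direct route. If every short-holed graph had a set of clique number at most $(1-\varepsilon)\omega$ meeting all maximum cliques, then a quasi-polynomial bound would follow by induction. Our second result rules this out.

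\begin{theo}\label{thm-lower}
There are short-holed graphs of arbitrarily large clique number $\omega$ in which every set of vertices that meets all maximum cliques contains a clique of size $\omega-O(\omega^{3/4})$.
\end{theo}

Thus, in any $2$-coloring of these graphs as in the conjecture of Ho\`ang and McDiarmid, both color classes have clique number $(1-o(1))\omega$. As in~\cite{CPTT}, the graphs are built by repeatedly gluing a gadget along all cliques of a given size. Our gadget comes from an affine plane.

\section{Proof of Theorem~\ref{thm-main}}

For a positive integer $k$, let $f(k)$ be the largest chromatic number of a short-holed graph of clique number at most $k$. This is finite by~\cite{SS}. In this section, $G$ is a short-holed graph and $\omega=\omega(G)\ge 2$. All colorings are proper.

For $X\subseteq V(G)$, we write $\chi(X)$ and $\omega(X)$ for $\chi(G[X])$ and $\omega(G[X])$; both are zero if $X$ is empty. We call $X$ {\em connected} if it is non-empty and $G[X]$ is connected. The {\em components} of $X$ are its maximal connected subsets. We denote by $N(X)$ the set of vertices outside $X$ that have a neighbor in $X$, and we set $M(X)=V(G)\smallsetminus(X\cup N(X))$. Two disjoint sets are {\em complete} (resp. {\em anti-complete}) to each other if all (resp. none) of the possible edges between them are present. For a non-empty clique $Q$, we denote by $N^*(Q)$ the set of vertices complete to $Q$. A vertex {\em misses} another if the two are non-adjacent.

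\begin{prop}\label{prop-basic}
Let $W$ be a connected set.
\begin{itemize}
\item[(a)] No induced path of length at least three has its ends in $N(W)$ and its interior in $M(W)$.
\item[(b)] Let $Q\subseteq M(W)$ be a clique. If $u,u'\in N(W)$ are non-adjacent, then one of $N(u)\cap Q$ and $N(u')\cap Q$ includes the other. If $I\subseteq N(W)$ is stable, then the sets $N(x)\cap I$, for $x\in Q$, form a chain.
\item[(c)] If $Z\subseteq M(W)$ is connected, then there is a clique $Q\subseteq Z$ such that $N(Z)\cap N(W)\subseteq N(Q)$.
\end{itemize}
\end{prop}
\begin{proof}
A path as in (a), together with a shortest path between its ends through $W$, would form a hole of length at least five. A failure of either statement of (b) would give such a path of length three.

For (c), let $Q$ be a minimal connected subset of $Z$ with $N(Z)\cap N(W)\subseteq N(Q)$. Suppose that $Q$ is not a clique, and let $z,z'$ be at maximum distance in $G[Q]$. Neither is a cut-vertex of $G[Q]$. By minimality, there are $u,u'\in N(W)$ whose only neighbors in $Q$ are $z$ and $z'$, respectively. Extend a shortest path of $G[Q]$ from $z$ to $z'$ by $u$ and $u'$. If $u$ and $u'$ are adjacent, we obtain a hole of length at least five, and otherwise we contradict (a).
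\end{proof}

Let $c$ and $d$ be positive integers, to be chosen later, and set
\[
\begin{array}{lll}
R=\lceil \omega/d\rceil, & g=(2\omega)^R, & s=(2\omega^3)^Rf(d),\\[3pt]
J=\lceil\log\chi(G)\rceil+1,\quad & r_0=\omega J,\quad & b=r_0(\omega s+1)s\,f(6c)+s.
\end{array}
\]
Our first step concerns vertices whose neighborhood in the previous layer has large chromatic number.

\begin{prop}\label{prop-heavy}
Let $W$ be connected, let $A\subseteq N(W)$ and $X\subseteq M(W)$, and suppose that $\omega(A\cup X)\le m$. Then the set of all $x\in X$ with $\chi(N(x)\cap A)>s/\omega$ can be partitioned into at most $g$ non-empty sets, each of clique number less than $m-d$.
\end{prop}
\begin{proof}
For $1\le i\le R$, set $\tau_i=(2\omega^2)^{R-i}f(d)$. The {\em height} of a set $A'\subseteq A$ is the largest $i\le R$ such that $A'$ includes $i$ pairwise complete sets, each of chromatic number greater than $\tau_i$. It is zero if there is no such $i\ge1$. A set of chromatic number greater than $f(d)$ contains a clique of size $d+1$, and so every height is at most $R-1$. Call a subset of $X$ {\em good} if each of its non-empty cliques is complete to some clique of size $d+1$ in $A$. A non-empty good set has clique number less than $m-d$.

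We prove the following by induction on $i\in\{0,\ldots,R-1\}$.
\begin{quote}
If $A'\subseteq A$ has height at most $i$, and every vertex $x$ of a set $X'\subseteq X$ satisfies $\chi(N(x)\cap A')>\omega^i\tau_1$, then $X'$ is a union of $(2\omega)^i$ good sets.
\end{quote}
Since $\omega^{R-1}\tau_1\le s/\omega$, the case $i=R-1$ gives the proposition. If $i=0$, then $\chi(A')\le\tau_1$ and $X'$ is empty. So let $i\ge1$, and let $X_0$ be the set of all $x\in X'$ such that $N(x)\cap A'$ has height exactly $i$.

We claim that $X_0$ is good. Let $Q\subseteq X_0$ be a non-empty clique, and partition $A'$ into classes according to neighborhoods in $Q$. By Proposition~\ref{prop-basic}(b), two classes with incomparable neighborhoods are complete to each other. Hence at most $\omega$ classes have neighborhoods of any given size, and there are at most $2\omega^2$ classes in all. Call a class {\em large} if its chromatic number exceeds $\tau_{i+1}=\tau_i/(2\omega^2)$. For each $x\in Q$, the set $N(x)\cap A'$ includes $i$ pairwise complete sets of chromatic number greater than $\tau_i$. By shrinking them, we obtain $i$ pairwise complete subsets of $N(x)\cap A'$, each of chromatic number greater than $\tau_{i+1}$ and each inside one large class.

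Let $S$ be a large class whose neighborhood in $Q$ is inclusion-wise maximal. If some $x\in Q$ is anti-complete to $S$, then the $i$ sets just found for $x$ lie in classes whose neighborhoods are incomparable with that of $S$. They are therefore complete to $S$, and $A'$ has height at least $i+1$, a contradiction. So $S$ is complete to $Q$. Since $\chi(S)>f(d)$, the claim follows.

Now let $Z$ be a component of $X'\smallsetminus X_0$. By Proposition~\ref{prop-basic}(c), the set $N(Z)\cap A'$ is covered by at most $\omega$ sets of the form $N(z)\cap A'$ with $z\in Z$, and each of these has height at most $i-1$. For every $x\in Z$, one of them meets $N(x)$ in a set of chromatic number greater than $\omega^{i-1}\tau_1$. By induction, $Z$ is a union of $\omega(2\omega)^{i-1}$ good sets. A union of pairwise anti-complete good sets is good, and so $X'$ is a union of $1+\omega(2\omega)^{i-1}\le(2\omega)^i$ good sets.
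\end{proof}

We next define the parameter on which we will do induction.

\begin{defi}\label{def-depth}
Let $r\ge0$ be an integer. A set $X\subseteq V(G)$ has {\em depth at most $r$} if one of the following holds.
\begin{itemize}
\item[(i)] There is an integer $m\ge0$ such that $\omega(X)\le m$ and $mJ\le r$.
\item[(ii)] There are integers $m\ge1$ and $1\le j\le J-1$ with $(m-1)J+j\le r$, a connected set $W$, and a set $D\subseteq N(W)$, such that $X\subseteq M(W)\cap N(D)$, $\chi(D)\le 2^j$, and $\omega(X\cup D)\le m$.
\end{itemize}
A {\em layering} of $X$ is a partition $(X_0,\ldots,X_n)$ of $X$ into possibly empty sets with $|X_0|\le1$, together with connected sets $W_1,\ldots,W_{n-1}$ of $G$, such that for $1\le i\le n-1$,
\[
X_0\cup\dots\cup X_{i-1}\subseteq W_i,\qquad X_i\subseteq N(W_i),\qquad X_{i+1}\cup\dots\cup X_n\subseteq M(W_i).
\]
\end{defi}

If $X$ has depth at most $r$, then so does every subset of $X$, and $\omega(X)\le\lceil r/J\rceil$. The set $V(G)$ has depth at most $r_0$. In a layering, $X_i$ is anti-complete to $X_j$ whenever $j\ge i+2$.

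\begin{prop}\label{prop-layer}
If $r\ge1$, then every connected set $X$ of depth at most $r$ has a layering in which $X_1,\ldots,X_n$ have depth at most $r-1$.
\end{prop}
\begin{proof}
Suppose first that (i) holds. Fix $v\in X$, let $X_i$ be the set of vertices at distance $i$ from $v$ in $G[X]$, and let $W_i=X_0\cup\dots\cup X_{i-1}$. Then $\omega(X_1)\le m-1$. For $i\ge1$, the set $X_{i+1}$ satisfies (ii) with $r-1$ in place of $r$, and with $j=J-1$, $W=W_i$, and $D=X_i$.

Suppose now that (ii) holds. Partition $D$ into sets $D_1,D_2$ of chromatic number at most $2^{j-1}$. Let $X_0=\emptyset$, $X_1=X\cap N(D_1)$, $X_2=X\smallsetminus X_1$, and $W_1=W\cup D_1$. This is a layering, and $X_i\subseteq N(D_i)$ for $i=1,2$. If $j\ge2$, then $X_1$ and $X_2$ satisfy (ii) with $j-1$ in place of $j$. If $j=1$, then $D_i$ is stable. By Proposition~\ref{prop-basic}(b), every non-empty clique of $X_i$ then has a common neighbor in $D_i$, and so $\omega(X_i)\le m-1$.
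\end{proof}

When we color a set $X$, we must take into account the later layers of all earlier steps of the recursion. They are recorded as follows.

\begin{defi}
A {\em guard} of a set $X\subseteq V(G)$ is a set $Y\subseteq V(G)\smallsetminus X$ such that $\chi(N(Z)\cap X)\le s$ for every component $Z$ of $Y$. Let $\mathcal Y$ be a family of guards of $X$. A {\em probe} of $(X,\mathcal Y)$ is a set $P=N^*(Q)\cap X$ with $\omega(P)\le c$, where $Q$ is a non-empty clique included in a member of $\mathcal Y$.
\end{defi}

If $X'\subseteq X$, then every guard of $X$ is a guard of $X'$, and $P\cap X'$ is a probe of $(X',\mathcal Y)$ whenever $P$ is a probe of $(X,\mathcal Y)$. The following lemma says that, after we delete a set of small chromatic number, a probe loses clique number as it passes from one layer to the next. We prove it at the end of the section.

\begin{lem}\label{lem-key}
Let $\mathcal Y$ be a family of at most $r_0$ guards of $X$, and let $W$ be a connected set. Let $A\subseteq X\cap N(W)$ and $X'\subseteq X\cap M(W)$, and suppose that $\chi(N(x)\cap A)\le s$ for all $x\in X'$. Then there is a set $E\subseteq X'$ with $\chi(E)\le b-s$ such that for every probe $P$ of $(X,\mathcal Y)$:
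\begin{itemize}
\item[(1)] if $P$ meets $W$, then $P\cap X'\subseteq E$;
\item[(2)] if $P$ meets $A$, then $\omega((P\cap X')\smallsetminus E)<\omega(P)$.
\end{itemize}
\end{lem}

Our first application will allow us to permute colors independently in different components.

\begin{prop}\label{prop-comp}
Let $\mathcal Y$ be a family of at most $r_0$ guards of $X$. Then there is a set $F\subseteq X$ with $\chi(F)\le b$ such that for every probe $P$ of $(X,\mathcal Y)$, the set $P\smallsetminus F$ meets at most one component of $X$.
\end{prop}
\begin{proof}
Let $\mathcal Z$ be the set of all components of members of $\mathcal Y$. Say that two components of $X$ are {\em linked} if both meet $N(Z)$ for some $Z\in\mathcal Z$. Any two components that meet a common probe are linked. We may therefore assume that the graph of linked pairs is connected.

We grow a connected set $W$, starting from one component of $X$. As long as $X\not\subseteq W$, choose $Z\in\mathcal Z$ such that $N(Z)$ meets both $X\cap W$ and $X\smallsetminus W$. Add $Z$ to $W$, and then add, one at a time, all the remaining components of $X$ that meet $N(Z)$.

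Let $S$ be a component of $X$ other than the first, and let $W_S$ be the set $W$ just before $S$ is added. The only member of $\mathcal Z$ added so far that has a neighbor in $S$ is the latest one. Hence $\chi(S\cap N(W_S))\le s$. Apply Lemma~\ref{lem-key} with $W=W_S$, $A=\emptyset$, and $X'=S\cap M(W_S)$. Put the resulting set, together with $S\cap N(W_S)$, into $F$. Then $\chi(F\cap S)\le b$, and every probe $P$ that meets an earlier component satisfies $P\cap S\subseteq F$. Doing this for every $S$ proves the proposition.
\end{proof}

We are ready for the main induction. Set $\lambda=16\omega$ and $\gamma=1+4/\lambda$, and for integers $r$ and $w$, define
\[
h(r,w)=6b\lambda\cdot\gamma^r\lambda^w\qquad\text{and}\qquad k(r)=\lambda\omega s\cdot h(r,c).
\]

\begin{prop}\label{prop-induction}
Assume that
\begin{equation}\label{eq-assume}
\gamma^{dJ}\ge 4g\lambda\qquad\text{and}\qquad\gamma^{cJ}\ge 4s\lambda.
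\end{equation}
Let $0\le r\le r_0$, let $X$ have depth at most $r$, and let $\mathcal Y$ be a family of at most $r_0-r$ guards of $X$. Then $G[X]$ has a coloring with at most $k(r)$ colors in which at most $h(r,\omega(P))$ colors appear on each probe $P$ of $(X,\mathcal Y)$.
\end{prop}
\begin{proof}[Proof (using Lemma~\ref{lem-key})]
We use induction on $r$. If $r=0$, then $X$ is empty, so let $r\ge1$. Set $m=\lceil r/J\rceil$ and $h=h(r-1,c)$, so that $\omega(X)\le m$. Let $F_0$ be the set given by Proposition~\ref{prop-comp} for $(X,\mathcal Y)$. Fix a {\em main palette} of $\lfloor k(r-1)\rfloor+\lfloor\omega sh\rfloor$ colors. We first color most of $X$ from this palette.

Consider one component of $X$, with a layering $(X_0,\ldots,X_n)$ as in Proposition~\ref{prop-layer}. For $2\le i\le n$, let
\[
B_i=\{x\in X_i:\chi(N(x)\cap X_{i-1})>s/\omega\}\qquad\text{and}\qquad Y_i=X_i\smallsetminus B_i.
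\]
Let $E_i\subseteq Y_i$ be given by Lemma~\ref{lem-key} for $(X,\mathcal Y)$, with $W=W_{i-1}$, $A=X_{i-1}$, and $X'=Y_i$. Set also $Y_1=X_1$ and $B_1=E_1=Y_{n+1}=\emptyset$. By Proposition~\ref{prop-basic}(c), the set $Y_{i+1}$ is a guard of $X_i$. Let $\mathcal Y_i=\mathcal Y\cup\{Y_{i+1}\}$.

Set $K_0=\emptyset$. For $i=1,\ldots,n$ in turn, we define a set $K_i\subseteq Y_i$ and color it. Let $B_i'$ be the set of all $x\in Y_i$ such that more than $sh$ colors appear on $N(x)\cap K_{i-1}$, and let $U_i=Y_i\smallsetminus B_i'$. Let $F_i$ be given by Proposition~\ref{prop-comp} for $(U_i,\mathcal Y_i)$, and set
\[
K_i=U_i\smallsetminus(F_0\cup E_i\cup F_i).
\]
For each component $Z$ of $U_i$, color $Z\cap K_i$ by the induction hypothesis, with the family $\mathcal Y_i$ and at most $k(r-1)$ colors. By Proposition~\ref{prop-basic}(c), at most $\omega sh$ colors appear on $N(Z)\cap K_{i-1}$. We can therefore rename the colors of $Z\cap K_i$ injectively so that they belong to the main palette and avoid those colors. This yields a proper coloring of $K_1\cup\dots\cup K_i$. By the choice of $F_i$, it has the following property.
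\begin{itemize}
\item[$(*)$] For every probe $P$ of $(U_i,\mathcal Y_i)$, at most $h(r-1,\omega(P\cap K_i))$ colors appear on $P\cap K_i$.
\end{itemize}

We claim that for $1\le i<n$, the set $B_{i+1}'$ can be partitioned into at most $s$ non-empty sets of clique number less than $m-c$. It suffices to prove this for $B_{i+1}'\cap Z$, where $Z$ is a component of $Y_{i+1}$. Partition $N(Z)\cap K_i$ into stable sets $I_1,\ldots,I_s$. Assign to each $x\in B_{i+1}'\cap Z$ an index $j$ such that more than $h$ colors appear on $N(x)\cap I_j$. Let $Q$ be a non-empty clique whose vertices have the same index $j$. The sets $N(x)\cap I_j$, for $x\in Q$, form a chain by Proposition~\ref{prop-basic}(b). Hence more than $h$ colors appear on $N^*(Q)\cap K_i$. By $(*)$, the set $N^*(Q)\cap U_i$ is not a probe of $(U_i,\mathcal Y_i)$, and so its clique number exceeds $c$. Thus $|Q|<m-c$, as claimed.

We do all this in every component of $X$, with the same main palette. To color the remaining vertices, we use the fact that layers are anti-complete if they lie in different components, or if their indices are distinct and of the same parity.
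\begin{itemize}
\item The union of $F_0$ and all the sets $X_0$, $E_i$, and $F_i$ has chromatic number at most $b+1+4b\le 6b$. We give it a new palette of $6b$ colors.
\item By Proposition~\ref{prop-heavy}, the uncolored vertices of the sets $B_i$ can be partitioned into at most $2g$ non-empty sets of clique number at most $m-d-1$. Each has depth at most $r-dJ$. We color each by the induction hypothesis, with the family $\mathcal Y$ and a new palette.
\item By the claim, the uncolored vertices of the sets $B_i'$ can be partitioned into at most $2s$ non-empty sets of depth at most $r-cJ$. We color them in the same way.
\end{itemize}
The total number of colors is at most
\[
k(r-1)+\omega s\,h(r-1,c)+2g\,k(r-dJ)+2s\,k(r-cJ)+6b.
\]
By~\eqref{eq-assume} and the definitions of $h$ and $k$, each of the last four terms is at most $k(r-1)/\lambda$. So the sum is at most $\gamma k(r-1)=k(r)$.

Finally, let $P$ be a probe of $(X,\mathcal Y)$, and let $w=\omega(P)$. The vertices of $P$ colored from the main palette, if there are any, all lie in one component of $X$, by the choice of $F_0$. In the layering of that component, let $i\ge1$ be minimal such that $P$ meets $X_i$. If $j\ge i+2$, then $P$ meets $W_{j-1}$, and so $P\cap K_j=\emptyset$ by Lemma~\ref{lem-key}(1). If $i<n$, then $\omega(P\cap K_{i+1})\le w-1$ by Lemma~\ref{lem-key}(2). Using $(*)$, we see that the number of colors on $P$ is at most
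\[
h(r-1,w)+h(r-1,w-1)+2g\,h(r-dJ,w)+2s\,h(r-cJ,w)+6b.
\]
Each of the last four terms is at most $h(r-1,w)/\lambda$, and so the sum is at most $h(r,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\omega_0$ be a sufficiently large absolute constant. Choose $C\ge1$ so that $f(k)\le 2^{Ck^{3/4}}$ for all $k<\omega_0$. Suppose that the theorem fails for this $C$, and let $G$ be a counterexample with $\omega=\omega(G)$ minimum. Then $\omega\ge\omega_0$, and $f(k)\le 2^{Ck^{3/4}}$ for all $k<\omega$. Set
\[
L=\log\chi(G)>C\omega^{3/4},\qquad c=\lceil\omega^{0.74}\rceil,\qquad d=\lceil\omega^{0.64}\rceil.
\]
In what follows, the implicit constants do not depend on $C$. Since $d<6c<\omega$, we have
\[
\log g=O(\omega^{0.36}\log\omega),\qquad\log s=O(C\omega^{0.48}),\qquad\log f(6c)=O(C\omega^{0.56}).
\]
On the other hand, $\log\gamma\ge 1/(4\omega)$ and $J>L$, and so
\[
\log\gamma^{dJ}\ge\tfrac14\omega^{0.39}\qquad\text{and}\qquad\log\gamma^{cJ}\ge\tfrac14C\omega^{0.49}.
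\]
Thus \eqref{eq-assume} holds if $\omega_0$ is large enough. We apply Proposition~\ref{prop-induction} with $X=V(G)$, $r=r_0$, and $\mathcal Y=\emptyset$, and obtain $\chi(G)\le k(0)\gamma^{\omega J}$. Here $\gamma^{\omega J}\le\exp(J/4)\le 2^{J/2}$, and
\[
\log k(0)=O(C\omega^{0.74}\log\omega)+\log J\le L/4,
\]
again if $\omega_0$ is large enough. Since $J\le L+2$, it follows that $L\le 3L/4+1$. This is a contradiction.
\end{proof}

We still owe the proof of the lemma.

\begin{proof}[Proof of Lemma~\ref{lem-key}]
We may treat the components of $X'$ separately, so assume that $X'$ is connected. Let $X^+$ consist of $X'$, together with all vertices of $M(W)\cap N(X')$ that belong to a member of $\mathcal Y$. Then $X^+$ is a connected subset of $M(W)$, and each $z\in X^+$ satisfies $\chi(N(z)\cap A)\le s$. By Proposition~\ref{prop-basic}(c), the set $N(X^+)\cap A$ can be partitioned into stable sets $I_1,\ldots,I_{\omega s}$.

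Let $x\in X'$, and let $P=N^*(Q)\cap X$ be a probe containing $x$, where $Q$ is a non-empty clique in a member of $\mathcal Y$. Note that $Q\cap W=\emptyset$, because $x\in M(W)$. We say that $Q$ is a {\em witness of type $0$} for $x$ if $Q\subseteq N(W)$. For $j\ge1$, we say that $Q$ is a {\em witness of type $j$} for $x$ if $P\cap I_j$ is non-empty and contains no neighbor of $x$. Let $E$ be the set of all vertices of $X'$ that have a witness.

We first check (1) and (2) for a probe $P=N^*(Q)\cap X$. If $P$ meets $W$, then $Q$ is a witness of type $0$ for every vertex of $P\cap X'$, and so (1) holds. Suppose that $P$ meets $A$, and let $K$ be a non-empty clique in $(P\cap X')\smallsetminus E$. Then $Q\not\subseteq N(W)$, so $Q$ meets $X^+$, and consequently $P$ meets some $I_j$. Every vertex of $K$ has a neighbor in $P\cap I_j$. By Proposition~\ref{prop-basic}(b), some vertex of $P\cap I_j$ is complete to $K$. Thus $|K|<\omega(P)$, and (2) holds.

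It remains to bound $\chi(E)$. For every component $Z$ of a member of $\mathcal Y$, fix an $s$-coloring $\varphi_Z$ of $N(Z)\cap X$. For each $x\in E$, choose a witness $Q_x$, its type $j$, a guard $Y\in\mathcal Y$ that includes $Q_x$, and the component $Z$ of $Y$ that includes $Q_x$. Give $x$ the label $(Y,j,\varphi_Z(x))$. There are at most $r_0(\omega s+1)s$ labels. It therefore suffices to show that every clique $K\subseteq E$ whose vertices have the same label has size at most $6c$.

The witnesses of distinct vertices of $K$ lie in distinct components of the same guard, because each $\varphi_Z$ is proper. Hence they are pairwise anti-complete. For distinct $x,x'\in K$, write $x\to x'$ if $x'$ is complete to $Q_x$. Probes have clique number at most $c$, and so every vertex has out-degree less than $c$. It follows that $K$ can be partitioned into $2c$ sets that span no arc. We will show that such a set has at most three vertices. If the type is $0$, then any two vertices of $K$ are joined by an arc, by Proposition~\ref{prop-basic}(b). So let the type be positive, and let $I$ be the corresponding stable set.

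Suppose that $x_1,x_2,x_3,x_4\in K$ span no arc, and write $Q_i=Q_{x_i}$. For each $i$, choose $u_i\in I$ complete to $Q_i$; then $u_i$ misses $x_i$. Call a path {\em forbidden} if it is of the kind excluded by Proposition~\ref{prop-basic}(a).

Let $i\neq j$, let $z\in Q_i$ miss $x_j$, and let $z'\in Q_j$ miss $x_i$. Such vertices exist, since there are no arcs. They are not both in $N(W)$, since otherwise $z\,x_i\,x_j\,z'$ is forbidden. We claim the following.
\begin{itemize}
\item[(A)] If $z\in M(W)$ and $u_i$ misses $x_j$, then $z'\in M(W)$ and $u_j$ is adjacent to $x_i$.
\end{itemize}
Indeed, $u_i$ misses $z'$, as otherwise $u_i\,z\,x_i\,x_j\,z'$ is a hole of length five. These five vertices thus form an induced path, and so $z'\in M(W)$. If $u_j$ misses $x_i$, then by symmetry $u_j$ misses $z$. Moreover, $u_j\ne u_i$, because $u_j$ is adjacent to $z'$. Then $u_i\,z\,x_i\,x_j\,z'\,u_j$ is forbidden. This proves (A).

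By (A) and symmetry, at least one of $u_ix_j$ and $u_jx_i$ is an edge. The neighborhoods of $u_1,\ldots,u_4$ in $\{x_1,\ldots,x_4\}$ form a chain by Proposition~\ref{prop-basic}(b). So after renumbering, $u_j$ is adjacent to $x_i$ if and only if $i<j$. For $i<j$, we now have two further facts.
\begin{itemize}
\item[(B)] Some vertex of $Q_j$ misses $x_i$, and every such vertex is in $M(W)$.
\item[(C)] Some vertex of $Q_i$ misses $u_j$, and every such vertex is in $N(W)$.
\end{itemize}
For (B), if $z'$ above were in $N(W)$, then $z$ would be in $M(W)$, contrary to (A). For (C), the vertex $u_j\in I$ is a neighbor of $x_i$, and so it is not complete to the witness $Q_i$. If some $y\in Q_i\cap M(W)$ missed $u_j$, then $u_j\,x_i\,y\,u_i$ would be forbidden.

Choose $p\in Q_2$ missing $x_1$, and $p'\in Q_3$ missing $x_2$. Choose $y\in Q_2$ missing $u_3$, and $y'\in Q_3$ missing $u_4$. By (B) and (C), we have $p,p'\in M(W)$ and $y,y'\in N(W)$. Moreover, $y'$ is adjacent to $x_2$ by (B), and $u_4$ is adjacent to $p$ and $p'$ by (C). We deduce in turn that:
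\begin{itemize}
\item $y$ misses $x_3$, as otherwise $y\,x_3\,p'\,u_3$ is forbidden;
\item $p$ misses $x_3$, as otherwise $y\,p\,x_3\,y'$ is forbidden;
\item $u_2$ misses $p'$, as otherwise $u_2\,p\,x_2\,x_3\,p'$ is a hole of length five;
\item $u_2$ is adjacent to $y'$, as otherwise $y'\,x_2\,p\,u_2$ is forbidden.
\end{itemize}
But now $p\,u_2\,y'\,p'\,u_4$ is a hole of length five. This contradiction shows that $|K|\le 6c$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-lower}}

Let $q$ be a prime, and let $n=q^2$. To each point $p=(x_0,y_0)$ of $\mathbb F_q^2$, assign the line $\ell(p)$ through $p$ of slope $x_0$. Distinct points receive distinct lines. Let $D$ be the digraph on $\mathbb F_q^2$ in which $p\to p'$ whenever $p\ne p'$ and $p\in\ell(p')$. Fix a largest set $A=\{p_1,\ldots,p_a\}$ that induces an acyclic subdigraph of $D$, numbered so that every arc inside $A$ goes from a smaller index to a larger one.

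\begin{prop}\label{prop-acyclic}
We have $a\le 2n^{3/4}+1$.
\end{prop}
\begin{proof}
Let $k=\lfloor a/2\rfloor$, and let $\nu(p)$ be the number of lines among $\ell(p_1),\ldots,\ell(p_k)$ that contain $p$. Then $\sum_p\nu(p)=kq$ and $\sum_p\nu(p)(\nu(p)-1)\le k(k-1)$. Hence $\sum_p(\nu(p)-k/q)^2\le kq$. Since $\nu$ vanishes at $p_{k+1},\ldots,p_{2k}$, we get $k^3/q^2\le kq$, and so $k\le q^{3/2}$.
\end{proof}

Our gadget is the following graph $F$. For each point $p$, it has two sets of vertices $L_p=\{l_p^t\}$ and $R_p=\{r_p^t\}$, where $1\le t\le(n+1)(a+2)$. For each $p\notin A$, it has one more vertex $k_p$. Two distinct vertices of $F$ are adjacent except in the following cases:
\begin{itemize}
\item both belong to the same set $L_p$, or to the same set $R_p$;
\item they are $l_p^t$ and $r_p^{t'}$, with $t>t'$;
\item they are $r_p^t$ and $l_{p'}^{t'}$, with $p\to p'$ and $t\ge t'$;
\item one is $k_p$, and the other belongs to $L_p\cup R_p$.
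\end{itemize}
The vertices $k_p$ form a clique $K$ of size $n-a$.

\begin{prop}\label{prop-gadget}
The graph $F$ is short-holed, and $\omega(F)=\omega(F\smallsetminus K)=n+a$. If a set $T$ meets every clique of size $n+a$ of $F\smallsetminus K$, then either $T$ meets $L_p\cup R_p$ for some $p\in A$, or $T$ contains two adjacent vertices of $L_p\cup R_p$ for some $p$.
\end{prop}
\begin{proof}
The complement $\overline F$ of $F$ is partitioned into cliques: the clique $R_p$ for each point $p$, and the clique $L_p$ (together with $k_p$, if it exists) for each line $\ell(p)$. In $\overline F$, there are edges between two of these cliques only if they correspond to an incident point and line. In that case, the neighborhoods of the vertices of one clique in the other form a chain, and so the two cliques induce a chordal graph. The incidence graph has girth at least six. Hence any five of the cliques induce a graph obtained from chordal graphs by disjoint unions and gluing along cliques, and such a graph is chordal. So $\overline F$ has no hole of length four or five. It follows that $F$ has no hole of length at least five.

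A clique of $F$ contains at most two of the vertices indexed by $p$, and if it contains two, then they are $l_p^t$ and $r_p^{t'}$ with $t\le t'$. Among the points $p$ for which this happens, $t$ strictly increases along every arc of $D$. There are therefore at most $a$ such points, and $\omega(F)\le n+a$.

Now let $T$ satisfy neither of the two conclusions. We find a clique of size $n+a$ in $F\smallsetminus K$ that avoids $T$; taking $T=\emptyset$, this also shows that $\omega(F\smallsetminus K)\ge n+a$. Let $\theta_p$ be the largest $t$ with $r_p^t\in T$, or $0$ if there is none. Then $r_p^t\notin T$ for $t>\theta_p$, and $l_p^t\notin T$ for $t\le\theta_p$. There are at most $n$ values $\theta_p$, so some interval $\{t,\ldots,t+a+1\}$ of admissible superscripts contains none of them. For $1\le i\le a$, take $l_{p_i}^{t+i}$ and $r_{p_i}^{t+i}$. For $p\notin A$, take $r_p^t$ if $\theta_p<t$, and take $l_p^{t+a+1}$ otherwise. These $n+a$ vertices avoid $T$ and are pairwise adjacent.
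\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $G_0=F\smallsetminus K$. For $1\le i\le n-a$, let $F_i$ be obtained from $F$ by deleting all but $i$ vertices of $K$. We obtain $G_i$ from $G_{i-1}$ as follows: for every clique $Q$ of size $i$ of $G_{i-1}$, we glue on a new copy of $F_i$ by identifying its $i$ vertices from $K$ with $Q$. Gluing along a clique creates no new holes and no new cliques. So every $G_i$ is short-holed and has clique number $\omega=n+a$.

We show by induction on $i$ that every set $T$ meeting all maximum cliques of $G_i$ contains a clique of size $i+1$. This is clear for $i=0$. For $i\ge1$, the induction hypothesis gives a clique $Q\subseteq T$ of size $i$ in $G_{i-1}$. Apply Proposition~\ref{prop-gadget} to the copy of $F_i$ glued along $Q$. We find in $T\smallsetminus Q$ either a vertex complete to $Q$, or two adjacent vertices complete to some $i-1$ vertices of $Q$. In both cases, $T$ contains a clique of size $i+1$.

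Thus, in $G_{n-a}$, every set that meets all maximum cliques contains a clique of size $n-a+1=\omega-2a+1$. By Proposition~\ref{prop-acyclic}, this is $\omega-O(\omega^{3/4})$.
\end{proof}

\end{document}
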